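# A short proof of Sano's theorem on extremals of generalized critical Hardy inequalities, and the threshold case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sano determined when the best constant in the generalized critical Hardy inequality on a ball is attained, except at one threshold value of the parameter. We give a short, self-contained proof of her theorem. Both existence statements follow from a single inequality, obtained by truncating functions at a fixed height. The proof uses no Brezis–Lieb lemma, pointwise convergence of gradients, cut-off functions or differential equation. A separate short argument shows that the constant is also attained at the threshold.

## 1. Introduction

Let $N\ge2$, let $q,\beta,a>1$, and let $B_R\subset\mathbb R^N$ be the ball of radius $R$ centred at $0$. Put

$$
G_a=\inf_{0\ne u\in W_0^{1,N}(B_R)}
\frac{\int_{B_R}|\nabla u|^N\,dx}
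{\Big(\int_{B_R}|u|^q\,|x|^{-N}\big(\log\frac{aR}{|x|}\big)^{-\beta}dx\Big)^{N/q}},
\qquad
\beta_0=\frac{N-1}{N}\,q+1 .
$$

For $\beta=\beta_0$ and $q>N$, Horiuchi and Kumlin [HK] treated the problem restricted to radial functions and asked whether $G_a$ is attained. The answer is the main theorem of Sano [S1, Theorem 1].

**Theorem 1 (Sano).**

(i) *If $\beta>\beta_0$, then $G_a$ is attained for every $a>1$.*

(ii) *If $\beta=\beta_0$ and $q>N$, there is $a_*\in(1,e^{\beta/N}]$ such that $G_a$ is attained for $1<a<a_*$ and is not attained for $a>a_*$.*

### The known proof

The only proof I know of is the one in [S1]; I refer to its arXiv version. It takes the positivity of $G_a$ from a theorem on Sobolev–Lorentz spaces [MOW]. A direct proof of positivity by nonlinear scaling was recently given in [SSS]. Part (i) is deduced from a compact embedding lemma. Part (ii) uses:

- the radial constant, computed by a transformation to a Hardy–Sobolev inequality in higher dimension;
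- the identity $G_1=0$ and the continuity of $a\mapsto G_a$ on $[1,\infty)$;
- Brezis–Lieb splittings [BL] of both integrals along a minimizing sequence;
- a cut-off and rescaling argument at the origin;
- regularity theory and the strong maximum principle for the $N$-Laplacian.

For $N\ge3$, the Brezis–Lieb splitting of the gradient integral does not follow from weak convergence alone, so a further step is needed. For a closely related problem, Sano [S2] supplies this step using Ekeland's principle and the Boccardo–Murat theorem [BM]. For other Hardy-type problems, Takahashi and Urabe [TU] use Ekeland's principle and a theorem of de Valeriola and Willem [VW].

### What is new

Section 3 proves Theorem 1 in full, including the positivity of $G_a$, from the three textbook facts listed in Section 2. The new step is Lemma 2, which bounds the mass lost by an arbitrary weakly convergent sequence in terms of the best constant for any other value of the parameter.

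This lemma replaces the compact embedding, both Brezis–Lieb splittings, the convergence of gradients and the cut-off argument. We also do not need the value of the radial constant, the problem at $a=1$, or the Euler–Lagrange equation.

The case $a=a_*$ is left open in [S1], and I know of no later treatment. Section 4 settles it. That section is not needed for Theorem 1.

**Theorem 2.** *Let $\beta=\beta_0$ and $q>N$. Then $G_{a_*}$ is attained. Thus, for $a>1$, the constant $G_a$ is attained if and only if $a\le a_*$. Moreover, $a_*<e^{\beta/N}$.*

**Credit.** Lemma 1 is known in substance [HK, S1]. The test function near the boundary and the use of strict monotonicity in $a$ for non-existence come from [S1]. The principle that a strict inequality restores compactness is classical; see [BN]. Splitting the energy by truncation is also a known device, used for example for the Moser–Trudinger inequality in [CCH].

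## 2. Notation and standard facts

Both integrals are unchanged when $B_R$ is dilated to $B=B_1$, so we take $R=1$. Write $X=W_0^{1,N}(B)$, $\omega=|\mathbb S^{N-1}|$, $a_0=e^{\beta/N}$, and

$$
f_a(x)=|x|^{-N}\Big(\log\frac a{|x|}\Big)^{-\beta},\qquad
E(u)=\int_B|\nabla u|^N,\qquad
F_a(u)=\int_B|u|^qf_a .
$$

We identify radial functions with functions of $|x|$. We work with

$$
M(a)=\sup\{F_a(u):u\in X,\ E(u)\le1\}=G_a^{-q/N}.
$$

By homogeneity, $F_a(u)\le M(a)E(u)^{q/N}$, and $G_a$ is attained exactly when $M(a)$ is. Let $M_{\rm rad}(a)$ be the same supremum over radial functions.

The weight $f_a$ is bounded away from the origin, and it is integrable on $B$ because $\beta>1$. For all $a,b>1$ we have $f_a(x)/f_b(x)\to1$ as $x\to0$. Also,

$$
f_b<f_a\le\Big(\frac{\log b}{\log a}\Big)^{\beta}f_b
\quad\text{on }B\setminus\{0\},\qquad 1<a<b. \tag{1}
$$

Besides basic Sobolev calculus and weak lower semicontinuity of the norm, we use the following facts.

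- **Rellich's theorem.** A bounded sequence in $X$ has a subsequence that converges weakly in $X$ and strongly in $L^q(B)$. A further subsequence converges a.e. and is dominated by one function in $L^q(B)$.
- **Symmetrization.** For $u\in X$, the Schwarz symmetrization $u^*$ is radial, nonincreasing and equimeasurable with $|u|$. It lies in $X$, and $E(u^*)\le E(u)$ (Pólya–Szegő). For every radial nonincreasing $g\ge0$ we have $\int_B|u|^qg\le\int_B(u^*)^qg$ (Hardy–Littlewood).
- **Hardy's inequality on the half-line.** If $v(t)=\int_0^tv'$ with $v'\in L^N(0,\infty)$, then $\|v/t\|_N\le\frac N{N-1}\|v'\|_N$.

## 3. Proof of Theorem 1

Throughout this section, the hypothesis of (i) or of (ii) holds.

**Lemma 1.** *There is $K\in(0,\infty)$ such that*

$$
M_{\rm rad}(a)=K(\log a)^{\beta_0-\beta}\qquad\text{for all }a>1 .
$$

*Moreover, $M(a)=M_{\rm rad}(a)$ for $a\ge a_0$, and $M(a)<\infty$ for all $a>1$.*

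*Proof.* Put $\tau=\log a$. The radial elements of $X$ are the functions

$$
u(x)=\tau^{1-1/N}\,v\Big(\frac1\tau\log\frac1{|x|}\Big),
\qquad v(t)=\int_0^tv',\quad v'\in L^N(0,\infty).
$$

For such functions,

$$
E(u)=\omega\int_0^\infty|v'|^N\,dt,\qquad
F_a(u)=\tau^{\beta_0-\beta}\,\omega\int_0^\infty\frac{|v|^q}{(1+t)^\beta}\,dt .
$$

This gives the formula for $M_{\rm rad}$, with $K>0$ independent of $a$.

If $E(u)\le1$, Hölder's inequality gives $|v(t)|\le Ct^{1-1/N}$. In case (i), the last integrand is therefore at most $C(1+t)^{-1-(\beta-\beta_0)}$, which is integrable. In case (ii), it is at most $C|v/t|^N$, and Hardy's inequality applies. Hence $K<\infty$.

Finally, with $r=|x|$,

$$
r\,\frac{d}{dr}\log f_a(r)=\frac{\beta}{\log(a/r)}-N. \tag{2}
$$

So for $a\ge a_0$ the weight is radially decreasing on $B$, and symmetrization gives $M(a)=M_{\rm rad}(a)$. Finiteness for the remaining $a$ follows from (1). ∎

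**Lemma 2.** *Let $a>1$. Suppose that $u_n\ge0$, $E(u_n)\le1$, $u_n\rightharpoonup u$ in $X$, and $F_a(u_n)\to L$. Then*

$$
L\le F_a(u)+M(b)\big(1-E(u)\big)^{q/N}\qquad\text{for every }b>1. \tag{3}
$$

*Proof.* By Rellich's theorem, we may assume that $u_n\to u$ a.e. and $u_n\le h\in L^q(B)$. Fix $k>0$ and $\lambda>1$, and for $s\ge0$ set

$$
\Phi(x,s)=\Big(s^qf_a(x)-\lambda\,(s-k)_+^q\,f_b(x)\Big)_+ .
$$

Since $f_a/f_b\to1$ at the origin and $\lambda>1$, the function $\Phi$ vanishes when $|x|$ is small and $s$ is large. Elsewhere, one of the two factors of $s^qf_a(x)$ is bounded. Thus $\Phi(x,s)\le C\,(f_a(x)+s^q)$, and dominated convergence gives

$$
\int_B\Phi(x,u_n)\,dx\longrightarrow\int_B\Phi(x,u)\,dx\le F_a(u).
$$

By the definitions of $\Phi$ and $M(b)$,

$$
\begin{aligned}
F_a(u_n)&\le\int_B\Phi(x,u_n)\,dx+\lambda F_b\big((u_n-k)_+\big)\\
&\le F_a(u)+\lambda M(b)\,E\big((u_n-k)_+\big)^{q/N}+o(1).
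\end{aligned}
$$

Truncation splits the energy exactly. Also $\min(u_n,k)\rightharpoonup\min(u,k)$, since this sequence is bounded in $X$ and converges in $L^q$. Hence

$$
E\big((u_n-k)_+\big)=E(u_n)-E\big(\min(u_n,k)\big)
\le1-E\big(\min(u,k)\big)+o(1).
$$

Let $n\to\infty$, and then let $k\to\infty$ and $\lambda\to1$. Since $E(\min(u,k))\to E(u)$, we obtain (3). ∎

**Proof of Theorem 1.** Given $a>1$, take a maximizing sequence for $M(a)$. After taking absolute values and passing to a subsequence, it is nonnegative and has a weak limit $u$. Then $E(u)\le1$, and (3) holds with $L=M(a)$.

*(i)* By Lemma 1, $M(b)\to0$ as $b\to\infty$. So (3) gives $M(a)\le F_a(u)$, and $u$ is a maximizer.

*(ii)* By (1) and Lemma 1, $M$ is nonincreasing and equals $K$ on $[a_0,\infty)$. Put

$$
a_*=\inf\{a>1:M(a)=K\}\le a_0 .
$$

*Existence for $1<a<a_*$.* Here $M(a)>K$. Since $q>N$, inequality (3) with $b=a_0$ gives

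$$
M(a)\le F_a(u)+K\big(1-E(u)\big)\le M(a)E(u)+K\big(1-E(u)\big).
$$

This forces $E(u)=1$. The first inequality then shows that $u$ is a maximizer.

*Non-existence for $a>a_*$.* Choose $b\in(a_*,a)$. By (1), every $w\ne0$ with $E(w)\le1$ satisfies

$$
F_a(w)<F_b(w)\le M(b)=K=M(a).
$$

*The inequality $a_*>1$.* Fix $\varphi\in C_c^\infty(B)$ with $E(\varphi)=1$, and a unit vector $\xi$. For $0<\varepsilon\le\frac14$, let

$$
\varphi_\varepsilon(x)=\varphi\Big(\frac{x-(1-\varepsilon)\xi}{\varepsilon}\Big).
$$

Then $E(\varphi_\varepsilon)=1$, and $\varphi_\varepsilon$ is supported in the shell $1-2\varepsilon<|x|<1$. There $\log\frac{1+\varepsilon}{|x|}\le\frac{3\varepsilon}{1-2\varepsilon}\le6\varepsilon$, so

$$
M(1+\varepsilon)\ge F_{1+\varepsilon}(\varphi_\varepsilon)
\ge(6\varepsilon)^{-\beta}\,\varepsilon^N\int_B|\varphi|^q. \tag{4}
$$

Since $q>N$, we have $\beta=\beta_0>N$. The right side of (4) therefore exceeds $K$ for small $\varepsilon$, and so $a_*>1$. ∎

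## 4. The threshold: proof of Theorem 2

Let $\beta=\beta_0$ and $q>N$, so that $M_{\rm rad}\equiv K$. We first show that a function which beats the radial constant cannot be small in $L^q$.

**Lemma 3.** *Let $1<\rho<a_0$. There is $\delta>0$ such that, for all $a\in(\rho,a_0]$ and $u\in X$,*

$$
E(u)\le1\ \text{ and }\ F_a(u)>K\quad\Longrightarrow\quad\int_B|u|^q\ge\delta .
$$

*Proof.* Fix $r\in(0,1/a_0)$ so small that $f_{a_0}(r)\ge f_\rho(1)$. Then $f_a(r)\ge f_a(1)$ for all $a\in(\rho,a_0]$. By (2), $f_a$ decreases on $(0,a/a_0]$ and increases on $[a/a_0,1]$. Hence $f_a(\min(|x|,r))$ is a radially nonincreasing majorant of $f_a$ on $B$. With $m=u^*(r)$, symmetrization gives

$$
F_a(u)\le\int_{B_r}(u^*)^qf_a+Cm^q,\qquad C=|B|\,f_\rho(r). \tag{5}
$$

We now lower the energy of $u^*$ by letting it decay to zero over a larger ball. Define $w$ on $B_\rho$ by

$$
w=u^*\ \text{ on }B_r,\qquad
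w(x)=m\,\frac{\log(\rho/|x|)}{\log(\rho/r)}\ \text{ on }B_\rho\setminus B_r .
$$

Hölder's inequality, applied to $m=\int_r^1|(u^*)'(s)|\,ds$, and a direct computation give, respectively,

$$
\int_{B\setminus B_r}|\nabla u^*|^N\ge\omega m^N\Big(\log\frac1r\Big)^{1-N},
\qquad
\int_{B_\rho\setminus B_r}|\nabla w|^N=\omega m^N\Big(\log\frac\rho r\Big)^{1-N}.
$$

So the radial function $\tilde w(y)=w(\rho y)$, which belongs to $X$, satisfies

$$
E(\tilde w)=\int_{B_\rho}|\nabla w|^N\le1-cm^N,
$$

where $c>0$ depends only on $N$, $r$ and $\rho$. Since $a/\rho>1$, Lemma 1 gives

$$
\int_{B_r}(u^*)^qf_a\le\int_{B_\rho}w^qf_a=F_{a/\rho}(\tilde w)
\le K\,E(\tilde w)^{q/N}\le K(1-cm^N).
$$

Together with (5), this yields

$$
F_a(u)\le K-Kc\,m^N+Cm^q .
$$

If $F_a(u)>K$, it follows that $m>m_0:=(Kc/C)^{1/(q-N)}$. Then $\int_B|u|^q=\int_B(u^*)^q\ge|B_r|\,m_0^q$. ∎

**Proof of Theorem 2.** Taking $a=a_*$ in (1) and letting $b\downarrow a_*$ shows that $M(a_*)=K$.

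Fix $\rho\in(1,a_*)$ and choose $a_n\in(\rho,a_*)$ with $a_n\to a_*$. Since $M(a_n)>K$, there are $u_n\ge0$ with $E(u_n)\le1$ and $F_{a_n}(u_n)>K$. By (1),

$$
\Big(\frac{\log a_n}{\log a_*}\Big)^\beta K\le F_{a_*}(u_n)\le K,
$$

so $F_{a_*}(u_n)\to K$. Pass to a subsequence with weak limit $u$. By Lemma 3 and Rellich's theorem, $u\neq0$, so $\theta=E(u)\in(0,1]$. Lemma 2 with $a=b=a_*$ gives

$$
K\le F_{a_*}(u)+K(1-\theta)^{q/N}\le K\big(\theta^{q/N}+(1-\theta)^{q/N}\big).
$$

Since $q>N$, this forces $\theta=1$ and $F_{a_*}(u)=K$. Thus $M(a_*)$ is attained.

For the last assertion, note that no maximizer is radial, whatever the value of $a>1$. Indeed, if $w\ne0$ is radial, $E(w)\le1$ and $1<b<a$, then

$$
F_a(w)<F_b(w)\le K\le M(a).
$$

The symmetrization of a maximizer for $M(a_0)$ would be a radial maximizer. So $M(a_0)$ is not attained, and therefore $a_*<a_0$. ∎

## 5. Remark on other domains

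The same proofs give the extension to bounded domains in [S1, Theorem 3], now including the threshold. Let $\Omega\ni0$ be a bounded domain, scaled so that $\sup_\Omega|x|=1$. Define $M_\Omega(a)$ by restricting the supremum to the weakly closed subspace $W_0^{1,N}(\Omega)\subset X$. Lemmas 2 and 3 apply to functions in this subspace as they stand. In particular, the proof of (i) is unchanged.

In case (ii), choose $\eta>0$ with $B_\eta\subset\Omega$. Dilation gives

$$
K\le M(a/\eta)\le M_\Omega(a)\le M(a).
$$

Hence $a_\Omega=\inf\{a>1:M_\Omega(a)=K\}$ lies in $[1,a_*]$. The arguments above show that, for $a>1$, the supremum $M_\Omega(a)$ is attained exactly when $a\le a_\Omega$.

Suppose that for all small $\varepsilon$ the set $\Omega\cap\{|x|>1-2\varepsilon\}$ contains a ball of radius $c\varepsilon^{1/\alpha}$, where $N/\beta<\alpha\le1$. The argument for (4) then gives $M_\Omega(1+\varepsilon)\ge c'\varepsilon^{N/\alpha-\beta}\to\infty$, so $a_\Omega>1$. This covers the Lipschitz boundary points ($\alpha=1$) and the cusps in [S1, Theorem 3].
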